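\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\Copt}{C_{OPT}}
\newcommand{\dist}{\operatorname{dist}}

\title{Correlation Clustering with Fewer Same-Cluster Queries than Mistakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A same-cluster oracle holds an optimal solution of a correlation clustering instance and reveals, on request, whether two vertices share a cluster. Saha and Subramanian showed that $2\Copt$ such queries suffice to find an optimal clustering in polynomial time, where $\Copt$ is the optimal number of mistakes. Their linear lower bound assumes Gap-ETH, which recent subexponential algorithms for 3-SAT contradict.

We give a deterministic polynomial-time algorithm that finds an optimal clustering with at most $\frac{9}{10}\Copt$ queries. We also prove that only the constant can be improved. Unless $\mathsf{P}=\mathsf{NP}$, a deterministic polynomial-time algorithm needs $\Omega(\Copt)$ queries, even for a $(1+\alpha)$-approximation with an absolute constant $\alpha>0$.

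When the oracle's clustering has $k$ clusters, we recover that very clustering in polynomial time with $O(\min\{\Copt,\,k\sqrt{\Copt}\})$ queries. For this task the bound is optimal, unconditionally, over the whole range of both parameters.
\end{abstract}

\section{Introduction}

An instance of correlation clustering \cite{BBC} is a complete graph whose edges are labelled $+$ or $-$. A clustering makes a \emph{mistake} on each $+$ edge between two clusters and on each $-$ edge inside a cluster. Computing the minimum number $\Copt$ of mistakes is NP-hard. In the same-cluster query model \cite{AKB,ABJ}, which abstracts crowdsourced comparisons, the algorithm may ask whether a fixed optimal clustering $OPT$ puts two given vertices together. The aim is to run in polynomial time and ask few questions.

Saha and Subramanian \cite{SS} proved that $2\Copt$ queries suffice to find an optimal clustering. They remarked that edge-branching algorithms for Cluster Editing \cite{BBBT} might give a better constant. The number of queries is then the depth of the search tree, so even the branching vector $(1,2)$ of B\"ocker's algorithm \cite{Bocker} guarantees nothing below $\Copt$. This is a natural barrier, since the answer ``no'' on a $+$ edge exposes just one mistake.

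They also proved that $\Omega(\Copt)$ queries are necessary under Gap-ETH. According to recent preprints, however, 3-SAT can be solved in subexponential time (see \cite{OpenAI} and \cite[Theorem 1.2]{FS}), and consequently Cluster Editing can be solved in time $2^{o(\Copt)}n^{O(1)}$ \cite{FS}. This reopens the question of whether $o(\Copt)$ queries suffice. We prove the following results, none of which relies on those preprints.

\begin{enumerate}
\item A deterministic algorithm that finds an optimal clustering with at most $\frac9{10}\Copt$ queries (Section~\ref{sec:opt}).
\item A deterministic algorithm that recovers $OPT$ itself with $O(\min\{\Copt,k\sqrt{\Copt}\})$ queries, where $k$ is the unknown number of clusters, and a matching lower bound. In terms of $\Copt$ alone, the optimal constants for this task are $2$ for deterministic algorithms and $5/3$ for zero-error randomized algorithms (Section~\ref{sec:recover}).
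\item An $\Omega(\Copt)$ lower bound for deterministic polynomial-time $(1+\alpha)$-approximation that assumes only $\mathsf P\ne\mathsf{NP}$ (Section~\ref{sec:lower}).
\end{enumerate}

By the first and third results, the deterministic polynomial-time query complexity of finding an optimal clustering is $\Theta(\Copt)$ if and only if $\mathsf P\neq\mathsf{NP}$. We do not determine the best constant. We also leave open whether the third result holds for randomized algorithms, and whether $k\sqrt{\Copt}$ queries are needed when any optimal clustering is acceptable.

\section{Related Work}

Ashtiani et al.\ \cite{AKB} introduced same-cluster queries for $k$-means. Ailon et al.\ \cite{ABJ} used $O(k^{14}\log k\log n/\epsilon^6)$ of them for a $(1+\epsilon)$-approximation of correlation clustering with $k$ clusters. The second algorithm of \cite{SS} is a $2$-approximation with $\Copt$ expected queries. Ratios below $2$ are now achievable with no queries \cite{CaoEtAl,GS}. Learning an arbitrary partition of $n$ points into $k$ parts takes $\Theta(nk)$ queries \cite{RS,MS}, and our lower bound for recovery embeds this problem.

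Our first algorithm borrows from parameterized algorithms for Cluster Editing. Charging a merge to the conflicts it creates, and treating weight zero by parity, are ideas from \cite{BBBT,Bocker}; Firbas and Sorge \cite{FS} also grow a single merged vertex. Lemma~\ref{lem:twin} is a variant of the similar-neighbourhood reduction rule \cite{BBK}. The new ingredients are a bipartition whose crossing edges never start a query sequence, and Lemma~\ref{lem:tame}, which saves queries inside a cluster.

Fomin et al.\ \cite{Fomin} solve Cluster Editing with $k$ clusters in time $2^{O(\sqrt{k\Copt})}n^{O(1)}$. They point out that a few known members of each cluster determine most other members. Our second algorithm uses this idea.

As in \cite{SS}, our hardness proof uses the gadget of Komusiewicz and Uhlmann \cite{KU}. The proof in \cite{SS} enumerates all oracle answers, whereas we simulate the oracle in polynomial time. For this we use online matching in expanders, in the manner of \cite{FFP,ALM}.

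\section{Finding an Optimal Clustering}\label{sec:opt}

Call two vertices \emph{adjacent}, or \emph{neighbours}, if their edge is $+$. Let $w(x,y)=1$ for a $+$ edge and $w(x,y)=-1$ for a $-$ edge. For disjoint sets, let $w(X,Y)=\sum_{x\in X,y\in Y}w(x,y)$. The number of mistakes of a clustering is the number of $+$ edges minus the sum of $w$ over pairs inside clusters. The \emph{gain} of a modification is the increase in this sum. Let $e^-(S)$ be the number of $-$ edges inside $S$, and let $\kappa(S)$ be $e^-(S)$ plus the number of $+$ edges leaving $S$. Every optimal clustering has the following properties.

\begin{itemize}
\item[(F1)] If $C,C'$ are distinct clusters and $X\subseteq C$, then $w(X,C\setminus X)\ge0$ and $w(C,C')\le0$.
\item[(F2)] If we \emph{flip} the sign of one of its mistakes, it stays optimal and the optimum drops by one. Every optimal clustering of the new instance is optimal for the old one.
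\item[(F3)] If we delete a cluster $S$, the other clusters are optimal for what remains and the optimum drops by $\kappa(S)$. Adding $S$ to any optimal clustering of the remainder gives an optimal clustering.
\end{itemize}
Property (F2) holds because a flip changes the cost of every clustering by exactly one.

Our algorithm, \textsc{CutPivot}, is shown as Algorithm~\ref{alg:cut}. It splits the vertices into two sides and examines the $+$ edges $\{u,v\}$ within a side. Let $\delta(u,v)$ be the number of other vertices adjacent to exactly one of $u$ and $v$. If $u$ and $v$ belong together, the algorithm grows a cluster $S$ from them and deletes it (lines 7--16, which we call a \emph{growth}). Eventually the $+$ edges form a bipartite graph, and a maximum matching finishes the job without queries.

During a growth, the vertices outside $S$ are partitioned into
\[
P=\{y:w(y,S)>0\},\qquad Z=\{y:w(y,S)=0\},\qquad N=\{y:w(y,S)<0\}.
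\]
Put $z=|Z|$, and note that $z=0$ when $|S|$ is odd. For $x\in P$, let $f(x)$ be the number of non-neighbours of $x$ in $P\setminus\{x\}$ plus the number of neighbours of $x$ in $N$. We call $x\in P$ \emph{tame} if $f(x)\le1$ and one of the following holds:
\begin{itemize}
\item[(a)] $f(x)+z\le2$;
\item[(b)] $f(x)+z=3$, and $x$ is adjacent to every vertex of $Z$ and to no vertex of $N$.
\end{itemize}

\begin{algorithm}[ht]
\caption{\textsc{CutPivot}}\label{alg:cut}
\begin{algorithmic}[1]
\STATE Split the vertices into two sides as in Lemma~\ref{lem:cut}
\WHILE{some $+$ edge $\{u,v\}$ has both ends on the same side}
\STATE If $\delta(u,v)\ge2$, query $\{u,v\}$
\IF{the query was made and the answer is ``no''}
\STATE Flip $\{u,v\}$
\ELSE
\STATE $S\gets\{u,v\}$
\WHILE{$P\ne\emptyset$}
\IF{every vertex of $P$ is tame}
\STATE $S\gets S\cup P$
\ELSE
\STATE Choose $x\in P$ that is not tame and query $\{u,x\}$
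\STATE If ``yes'', add $x$ to $S$; if ``no'', flip all $+$ edges between $x$ and $S$
\ENDIF
\ENDWHILE
\STATE Output the cluster $S$ and delete its vertices
\ENDIF
\ENDWHILE
\STATE Output the pairs of a maximum matching of $+$ edges, and all other vertices as singletons
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
\textsc{CutPivot} is deterministic, runs in polynomial time, outputs an optimal clustering, and makes at most $\frac9{10}\Copt$ queries.
\end{thm}

We first construct the two sides. We then justify the steps that make no query, and finally count the queries.

\begin{lem}\label{lem:cut}
In polynomial time one can split the vertices into two sides so that every optimal clustering separates at most $\Copt/2$ of the $+$ edges that lie within a side.
\end{lem}
\begin{proof}
Take a maximum matching of $+$ edges, of size $\nu$. Place its pairs and the unmatched vertices one at a time, with the two ends of a pair on opposite sides. Each time there are two choices, and one of them makes at least half of the $+$ edges to earlier vertices cross. Let $D$ be the number of crossing $+$ edges minus the number of $+$ edges within sides. Then $D\ge\nu$.

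Fix an optimal clustering. Let $m_0$ and $m_1$ count its mistakes on $+$ edges within sides and across sides, and let $m_2$ count its mistakes on $-$ edges. Consider a cluster $C$ with $a$ and $b$ vertices on the two sides. Its crossing pairs outnumber its other pairs by
\[
ab-\tbinom a2-\tbinom b2=\tfrac12\bigl(|C|-(a-b)^2\bigr)\le\lfloor|C|/2\rfloor .
\]
So the $+$ edges inside $C$ contribute at most $\lfloor|C|/2\rfloor+e^-(C)$ to $D$.

By (F1), each vertex of $C$ has at least $(|C|-1)/2$ neighbours in $C$. By Dirac's theorem, $C$ therefore has a Hamiltonian path of $+$ edges, and hence a matching of size $\lfloor|C|/2\rfloor$. Thus $\sum_C\lfloor|C|/2\rfloor\le\nu$, and $\nu\le D\le m_1-m_0+\nu+m_2$. This gives $m_0\le m_1+m_2=\Copt-m_0$.
\end{proof}

For a nonempty set $S$ and $x\notin S$, define
\[
\dist(x,S)=\sum_{y\notin S\cup\{x\}}\bigl|w(y,S)-|S|\,w(y,x)\bigr|.
\]

\begin{lem}\label{lem:twin}
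Let $C$ be a cluster of an optimal clustering, let $\emptyset\ne S\subseteq C$, and let $x\notin C$. Then $\dist(x,S)\ge(|S|+1)\,w(x,S)$. If equality holds, moving $x$ into $C$ preserves optimality.
\end{lem}
\begin{proof}
Let $A=C\setminus S$, and let $B$ consist of the other vertices in the cluster of $x$. Moving $x$ into $C$ gains $g_1=w(x,S)+w(x,A)-w(x,B)$. Moving $S$ into the cluster of $x$ gains $g_2=w(x,S)+w(S,B)-w(S,A)$. Both gains are at most $0$, and
\[
|S|g_1+g_2\ge(|S|+1)\,w(x,S)-\dist(x,S).
\]
If the right side is $0$, then $g_1=0$.
\end{proof}

\begin{lem}\label{lem:tame}
Let $S$ be contained in a cluster $C$ of an optimal clustering. If every vertex of $P$ is tame, then moving all of $P\setminus C$ into $C$ preserves optimality.
\end{lem}
\begin{proof}
Put $A=P\cap C$, $B=P\setminus C$ and $Y=N\cap C$. Let $\sigma=1$ if $|S|$ is odd and $\sigma=2$ if $|S|$ is even. Then $w(\cdot,S)\ge\sigma$ on $P$ and $w(\cdot,S)\le-\sigma$ on $N$. Vertices of type (a) satisfy $f+z\le\sigma$, and type (b) occurs only when $\sigma=2$ and $z\geq2$.

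We first bound $|Y|$. Let $a\in A$ have $r\in\{0,1\}$ neighbours in $N$. Then $w(a,(Z\cap C)\cup Y)\le z+2r-|Y|$. Tameness gives $z+2r\le\sigma+1$, and it gives $z+2r\le\sigma$ if $a$ has a non-neighbour in $P$. By (F1),
\[
0\le w\bigl(S\cup A,(Z\cap C)\cup Y\bigr)\le(\sigma+1)|A|-(\sigma+|A|)|Y|,
\]
and the second inequality is strict if some vertex of $A$ has a non-neighbour in $P$. Hence $|Y|\le|A|$, with strict inequality in that case.

For $x\in B$, write $f(x)=f_A+f_B+f_N$, counting non-neighbours in $A$, non-neighbours in $B$, and neighbours in $N$. The bound on $|Y|$ yields
\begin{equation}\label{eq:AY}
w(x,A\cup Y)\ge|A|-2f_A-|Y|\ge-f_A .
\end{equation}
Let $C_x$ be the cluster of $x$. The move gains at least $\sum_{x\in B}\Delta_x$, where
\[
\Delta_x=w(x,S)+w(x,A\cup Y)+\bigl[w(x,Z\cap C)-w(x,Z\cap C_x)\bigr]-w(x,N\cap C_x)-f_B .
\]
The five terms are at least $\sigma$, $-f_A$, $-z$, $-f_N$ and $-f_B$, respectively. So $\Delta_x\ge\sigma-f(x)-z$, which is nonnegative for type (a).

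Suppose that $x$ has type (b) and $\Delta_x<0$. Since $\sigma-f(x)-z=-1$, all five bounds are tight. As $x$ is adjacent to all of $Z$ and to none of $N$, this forces $Z\subseteq C_x$ and $N\cap C_x=\emptyset$. Since $z\ge2$, no vertex of $P$ has a neighbour in $N$. Now (F1) gives $0\le w(S\cup A,Y)\le-2|Y|$, so $Y=\emptyset$ and $C=S\cup A$. Tightness in \eqref{eq:AY} then gives $|A|=f_A$.

Thus $A$ is empty or consists of one non-neighbour $a$ of $x$. In the latter case $f(a)=1$ and $z\ge2$, so $a$ has type (b). It is then adjacent to every vertex of $C_x$ except $x$, and $w(a,C_x)>0$. In both cases $w(C,C_x)\ge w(S,C_x)\ge2$, contradicting (F1). So $\Delta_x\geq0$ for all $x\in B$.
\end{proof}

\begin{lem}\label{lem:correct}
\textsc{CutPivot} outputs an optimal clustering in polynomial time. A growth that flips $t$ edges and outputs $S$ lowers the optimum by $t+\kappa(S)$, where $\kappa(S)$ is evaluated just before $S$ is deleted.
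\end{lem}
\begin{proof}
We show that whenever line 2 is reached, the restriction of $OPT$ to the remaining vertices is optimal for the current instance. Line 5 preserves this by (F2).

During a growth we maintain an optimal clustering in which $S$ lies in the cluster $C$ of $u$. It is obtained from the restriction of $OPT$ by moving vertices of $S$ into $C$. At line 7, either the oracle has confirmed that $v\in C$, or $\dist(v,\{u\})=2\delta(u,v)\le2$ and Lemma~\ref{lem:twin} lets us move $v$ into $C$. Lemma~\ref{lem:tame} justifies line 10. Neither $u$ nor any vertex outside $S$ is ever moved, so the oracle correctly reports whether $x\in C$ at line 12. Hence line 13 flips only mistakes, and (F2) applies.

When $P=\emptyset$ we have $w(S,C\setminus S)\le0$, so splitting $S$ from $C$ preserves optimality. Now (F3) restores the invariant and gives the stated drop in the optimum.

At line 19 the $+$ edges form a bipartite graph. The ends $a,b$ of a $+$ edge have no common neighbour, so $w(y,\{a,b\})\le0$ for every other $y$. If $a$ and $b$ share a cluster, we can therefore split them off without loss. Clusters without $+$ edges can be split into singletons. So a maximum matching is optimal, and by (F2) and (F3) the whole output is optimal.

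Every iteration of either loop flips a $+$ edge, enlarges $S$, or deletes vertices. The running time is therefore polynomial.
\end{proof}

\begin{lem}\label{lem:growth}
A growth that flips $t$ edges and outputs $S$ uses at most $\frac45(t+\kappa(S))$ queries, including the query at line 3 that started it, if there was one.
\end{lem}
\begin{proof}
At any moment, let $q$ and $t$ count the queries and flips so far. For $y\notin S$, let $\mu(y)$ be the smaller of its numbers of neighbours and non-neighbours in $S$. Let $h(y)=1$ if $w(y,S)\in\{0,1\}$, and $h(y)=0$ otherwise. Define
\[
\Phi=4t+4e^-(S)+\sum_{y\notin S}\bigl(4\mu(y)-h(y)\bigr),\qquad\Gamma=\Phi-5q.
\]
At the end $P=\emptyset$, so $\mu(y)$ counts the neighbours of $y$ in $S$ and $\Phi\le4(t+\kappa(S))$. It thus suffices to prove the invariant
\begin{equation}\label{eq:inv}
\Gamma\ge\max\{0,\,3z-5\}.
\end{equation}
Initially $z=\delta(u,v)$ and $\Phi=3z$. Also $q\le1$, with $q=1$ only if $z\ge2$. So \eqref{eq:inv} holds.

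Consider adding an arbitrary vertex $x$ to $S$. The increase in $4e^-(S)$ is at least the lost term $4\mu(x)-h(x)$. For any other $y\notin S$, the value $\mu(y)$ rises by one if $w(y,x)\,w(y,S)<0$ and is unchanged otherwise. The value $h(y)$ rises only if $w(y,S)$ goes from $2$ to $1$ or from $-1$ to $0$, and then $\mu(y)$ rises too. So the term of $y$ never falls, and it rises by at least $3$ whenever $\mu(y)$ rises. Moreover, $\mu(y)$ rises for every $y$ in the new set $Z$. We now check each kind of step.

\emph{Case 1: line 10.} Add the vertices of $P$ one at a time. Each addition raises $\Gamma$ by at least three times the new value of $z$, so \eqref{eq:inv} is preserved.

\emph{Case 2: the answer is ``no''.} We flip $\mu(x)+w(x,S)$ edges, and the term of $x$ becomes $0$. So $\Phi$ rises by $4w(x,S)+h(x)\ge5$, while $z$ is unchanged.

\emph{Case 3: the answer is ``yes'' and $|S|$ was odd.} Since $x$ is not tame, $f(x)\ge2$. Exactly $f(x)$ values of $\mu$ rise, so the new $z$ is at most $f(x)$ and the new $\Gamma$ is at least $3f(x)-5$. This gives \eqref{eq:inv}.

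\emph{Case 4: the answer is ``yes'' and $|S|$ was even.} The new set $Z$ is empty, so we only need $\Gamma\ge0$. In terms of the old values, the new $\Gamma$ is at least $\max\{0,3z-5\}+3f(x)-5$. This is positive if $f(x)\ge2$ or $f(x)+z\ge4$. Otherwise, since $x$ is not tame, $f(x)+z=3$ and $x$ has a non-neighbour $y\in Z$ or a neighbour $y\in N$. In the first case $h(y)$ falls from $1$ to $0$. In the second, $w(y,S)$ stays negative, so the term of $y$ rises by $4$ rather than $3$. Either way we gain one more unit, and the new $\Gamma$ is at least $3(f(x)+z)-10+1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that line 5 is executed $m_0$ times. Each execution uses one query and lowers the optimum by one. It flips a $+$ edge of the input that lies within a side and is separated by $OPT$, so $m_0\le\Copt/2$ by Lemma~\ref{lem:cut}. The growths together lower the optimum by at most $\Copt-m_0$. By Lemmas~\ref{lem:correct} and~\ref{lem:growth}, the output is optimal and the number of queries is at most
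\[
m_0+\tfrac45(\Copt-m_0)\le\tfrac9{10}\Copt.\qedhere
\]
\end{proof}

\section{Recovering the Oracle's Clustering}\label{sec:recover}

The algorithm of \cite{SS} returns $OPT$ itself, whereas \textsc{CutPivot} may return another optimal clustering. This difference is unavoidable.

\begin{prop}\label{prop:const}
In polynomial time, $OPT$ can be recovered deterministically with $2\Copt$ queries \cite{SS}, and by a zero-error randomized algorithm with $\frac53\Copt$ expected queries. Neither constant can be lowered.
\end{prop}
\begin{proof}
While there is a $(+,+,-)$ triangle, query its edges until a mistake is found or two edges are found to be correct. In the latter case the third edge is a mistake. Flip the mistake. By (F2) there are $\Copt$ rounds, and afterwards the $+$ edges form the clusters of $OPT$. A round takes at most two queries, and at most $5/3$ in expectation if the edges are tried in random order.

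For the lower bounds, let the $+$ edges form $c$ disjoint paths on three vertices. Then $\Copt=c$, and each path independently has three optimal clusterings. A query within a path distinguishes one of them from the other two, and other queries reveal nothing. Each path therefore needs two queries in the worst case, and $5/3$ on average under the uniform distribution.
\end{proof}

When there are few clusters, recovery is asymptotically cheaper.

\begin{thm}\label{thm:recover}
There is a deterministic polynomial-time algorithm that recovers $OPT$ with $O(\min\{\Copt,k\sqrt{\Copt}\})$ queries, where $k$ is the number of clusters of $OPT$ and is not given.

Conversely, let $k\ge2$ and $c\ge4$. Suppose that an algorithm, of any running time, recovers $OPT$ with probability at least $2/3$ whenever $OPT$ has at most $k$ clusters and $\Copt\le c$. Then it makes $\Omega(\min\{c,k\sqrt c\})$ queries in the worst case.
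\end{thm}

The algorithm uses a subroutine \textsc{Complete}$(S)$, whose input is a nonempty subset of a cluster $C$ of $OPT$. While some $x\notin S$ has $w(x,S)\ge0$ and has not been rejected, the subroutine does the following. If $\dist(x,S)<(|S|+1)w(x,S)$, it adds $x$ to $S$. Otherwise it queries $x$ against a member of $S$, and adds or rejects $x$ according to the answer.

\begin{lem}\label{lem:complete}
If initially $|S|=\tau$, then \textsc{Complete}$(S)$ returns $C$ after at most $2\kappa/\tau+6\sqrt\kappa$ queries, where $\kappa=\kappa(C)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:twin}, only members of $C$ are added. If $S\ne C$, then (F1) provides $x\in C\setminus S$ with $w(x,S)\ge0$, and this $x$ has not been rejected. So the subroutine returns $C$. Each rejected vertex has at least $\tau/2$ neighbours in $C$, so there are at most $2\kappa/\tau$ rejections.

Suppose that $x\in C$ is queried when $|S|=s$. Let $m'$ count the mistakes of $OPT$ between $x$ and $S$, let $m''$ count its other mistakes at $x$, and put $m(x)=m'+m''$. Then $w(x,S)=s-2m'$. If $v\in S$, $y\notin S\cup\{x\}$ and $w(v,y)\ne w(x,y)$, then one of $\{v,y\}$ and $\{x,y\}$ is a mistake. Hence
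\[
(s+1)(s-2m')\le\dist(x,S)\le2\kappa+2sm'',
\]
and so $m(x)\ge s/2-\kappa/(s+1)$.

This is impossible if $\kappa=0$. Otherwise it gives $m(x)\ge\sqrt\kappa/2$ whenever $s\ge2\sqrt\kappa$. Since $\sum_{x\in C}m(x)\le2\kappa$, at most $4\sqrt\kappa$ members of $C$ are queried at such sizes. At most $2\sqrt\kappa$ are queried at smaller sizes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recover}]
\emph{Upper bound.} Compute $\widetilde C$ with $\Copt\le\widetilde C\le4\Copt$, using the deterministic $4$-approximation of \cite{CGW}. For $K=1,2,4,\dots$ with $K\le\sqrt{\widetilde C}$, run the following round on the original instance, with $\tau=\lceil\sqrt{\widetilde C}/K\rceil$.

Maintain \emph{seeds}, which are subsets of distinct clusters of $OPT$. Take a vertex that is in no seed and query it against one member of each seed. Add it to the matching seed, or open a new seed if there is none. When a seed reaches size $\tau$, apply \textsc{Complete} and delete the resulting cluster. Abort the round if a $(K+1)$-st seed would be opened, counting deleted seeds. If every remaining vertex is in a seed, then the seeds and the deleted clusters form $OPT$, and we stop.

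Placing vertices in seeds takes at most $(K\tau+1)K$ queries. By (F3), Lemma~\ref{lem:complete} applies to each of the at most $K$ completions, and their values of $\kappa$ sum to at most $\Copt$. By Cauchy--Schwarz, the round makes at most
\[
(K\tau+1)K+2\Copt/\tau+6\sqrt{K\Copt}=O\bigl(K\sqrt{\Copt}\bigr)
\]
queries. A round with $K\ge k$ does not abort, so all rounds together make $O(\min\{k,\sqrt{\Copt}\}\sqrt{\Copt})$ queries. If no round succeeds, then $k>\sqrt{\widetilde C}/2$, and we use the deterministic algorithm of Proposition~\ref{prop:const}. Its $2\Copt$ queries are then also $O(k\sqrt{\Copt})$.

\emph{Lower bound.} We may assume $k\le\sqrt c$, by replacing $k$ with $\lfloor\sqrt c\rfloor$ if necessary. Put $s=\lfloor\sqrt c/k\rfloor$ and $r=ks\ge\sqrt c/2$, and let the $+$ edges form $K_{r,r}$. In a cluster with $a$ left and $b$ right vertices, the weights sum to $(a+b-(a-b)^2)/2$. So a clustering is optimal exactly when $a=b$ in every cluster, and $\Copt=r^2-r\le c$.

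Fix and reveal a partition of the right side into $k$ parts of size $s$. The number of ways to add $s$ left vertices to each part is at least $(k!)^s\ge\max\{2^{r/2},(k/e)^r\}$. Fix the random bits of the algorithm so that it succeeds on $2/3$ of these optimal clusterings, and let $q$ bound its number of queries. We may assume that it never asks about a pair already known to be together. It then receives at most $r$ positive answers.

The number of possible answer sequences is thus at most $2^q$, and also at most $(e\max\{q,r\}/r)^r$. The first bound gives $q=\Omega(r)$, and the second gives $\max\{q,r\}=\Omega(rk)$. Together they give $q=\Omega(rk)=\Omega(k\sqrt c)$.
\end{proof}

\section{Lower Bound on Query Complexity}\label{sec:lower}

We return to the task of finding any good clustering.

\begin{thm}\label{thm:lower}
There are constants $\alpha,\epsilon>0$ such that, unless $\mathsf P=\mathsf{NP}$, no deterministic polynomial-time algorithm computes a $(1+\alpha)$-approximate clustering with at most $\epsilon\Copt$ queries.
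\end{thm}

We will build hard instances with so many optimal solutions that a linear number of queries can be answered without knowing any of them. We use two known results.

\paragraph{Gap 3-SAT \cite{Feige}.} Consider 3-CNF formulas in which every clause has three distinct variables and every variable occurs in five clauses. For some constant $\gamma>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least a $\gamma$ fraction of the clauses.

\paragraph{Lossless expanders \cite{CRVW}.} For every $\theta>0$ there are $d\ge4$ and $\rho>0$ with the following property. For all large $m$, one can construct in polynomial time a bipartite graph with $m$ left vertices, at most $\theta m$ right vertices, and left degrees at most $d$, in which every set $U$ of at most $\rho m$ left vertices has a neighbourhood $\partial U$ of size at least $\frac34d|U|$. (If $m$ is not a power of two, delete left vertices from the next larger graph.)

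\medskip
Let $\varphi$ be a formula as above with a large number $m$ of clauses. Take the expander with $\theta=\gamma/4$, and identify its left vertices with the clauses. Split each right vertex into as few vertices of degree at most $\lceil d/\theta\rceil$ as possible. This preserves expansion and adds at most $\theta m$ vertices. We call the resulting right vertices \emph{slots}. There are at most $\gamma m/2$ of them.

\begin{lem}\label{lem:online}
A deterministic polynomial-time procedure can serve any sequence of at most $\rho m/3$ requests, each naming a clause, in the following sense. It maintains a growing set $W$ of clauses that contains all clauses requested so far. It assigns distinct adjacent slots to the members of $W$ and never changes an assignment.
\end{lem}
\begin{proof}
When a clause outside $W$ is requested, insert it. Then repeatedly insert any clause with at least $d/2$ neighbours in $\partial W$, until there is none. A requested clause enlarges $\partial W$ by at most $d$, and any other clause enlarges it by at most $d/2$. If $r$ clauses were inserted by request and $|W|\le\rho m$, then
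\[
\tfrac34d|W|\le|\partial W|\le dr+\tfrac d2(|W|-r).
\]
So $|W|\le2r\le\frac23\rho m$. Since $W$ grows one clause at a time and $m$ is large, $|W|$ never exceeds $\rho m$.

Let $W_0$ and $W_1$ be the sets before and after a request. Each clause outside $W_0$ has fewer than $d/2$ neighbours in $\partial W_0$. So every $U\subseteq W_1\setminus W_0$ satisfies $|\partial U\setminus\partial W_0|\ge d|U|/4\ge|U|$. By Hall's theorem we can match $W_1\setminus W_0$ to slots outside $\partial W_0$, all of which are unused.
\end{proof}

Define a formula $\Psi$ with the variables of $\varphi$ and a new variable $t_{y,j}$ for each clause $y$ and each slot $j$ adjacent to it. The clauses of $\Psi$ are
\[
y\vee\bigvee_{j\in\partial\{y\}}t_{y,j}\quad\text{for each }y,
\qquad\qquad
\neg t_{y,j}\vee\neg t_{y',j}\quad\text{for distinct }y,y'\text{ adjacent to }j.
\]
Thus $\Psi$ has $M=\Theta(m)$ clauses. Its clause lengths, and the number of occurrences of each variable, are bounded by a constant $b$.

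\begin{lem}\label{lem:adversary}
\begin{enumerate}
\item[(i)] If every assignment violates at least $\gamma m$ clauses of $\varphi$, then every assignment violates at least $\gamma m/2$ clauses of $\Psi$.
\item[(ii)] A deterministic polynomial-time procedure, given $\varphi$, can announce values for any $\rho m/15$ adaptively chosen variables of $\Psi$ so that, if $\varphi$ is satisfiable, these values extend to a satisfying assignment of $\Psi$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For each violated clause $y$ of $\varphi$, either its extension is violated or some $t_{y,j}$ is true. A slot with $i$ true variables violates at least $i-1$ of its two-literal clauses. So the number of violated clauses of $\Psi$ is at least $\gamma m$ minus the number of slots.

(ii) We use Lemma~\ref{lem:online}. When asked about a variable of $\varphi$, request its five clauses and announce ``false''. When asked about $t_{y,j}$, request $y$ and announce ``true'' exactly if $j$ is assigned to $y$. This makes at most $\rho m/3$ requests.

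At the end, take a satisfying assignment of $\varphi$ and change the announced variables of $\varphi$ to false. Make $t_{y,j}$ true exactly if $y\in W$ and $j$ is assigned to $y$. This agrees with all announcements. The extension of a clause in $W$ is satisfied through its slot. A clause outside $W$ contains no changed variable, so it is still satisfied. The two-literal clauses hold because the assigned slots are distinct.
\end{proof}

The next lemma transfers this to correlation clustering. Its proof is in the appendix.

\begin{lem}\label{lem:gadget}
From $\Psi$ one can construct in polynomial time an instance $G$ and an integer $T$, with $3M\le T\le5bM$, that have the following properties.
\begin{enumerate}
\item[(i)] If every assignment violates at least $\ell\geq0$ clauses of $\Psi$, then $\Copt\ge T+\ell/(2b)$.
\item[(ii)] Every satisfying assignment of $\Psi$ determines a clustering with $T$ mistakes. Whether two given vertices are together in it can be decided in polynomial time by reading at most $b$ values of the assignment.
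\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a constant $\lambda$ with $T\le\lambda m$, and put $\epsilon=\rho/(15b\lambda)$ and $\alpha=\gamma/(5b\lambda)$. Suppose that an algorithm as in the theorem exists. Run it on $G$, answering its queries by Lemma~\ref{lem:gadget}(ii) from the values announced in Lemma~\ref{lem:adversary}(ii). Reject if it exceeds its time bound or attempts more than $\epsilon T$ queries. At most $b\epsilon T\le\rho m/15$ values are then needed. Accept if it outputs a clustering with at most $(1+\alpha)T$ mistakes, and reject otherwise.

If $\varphi$ is satisfiable, then $\Copt=T$ and all our answers agree with a single optimal clustering. The run is therefore a run with a genuine oracle, and we accept. If every assignment violates at least $\gamma m$ clauses of $\varphi$, then $\Copt\ge T+\gamma m/(4b)>(1+\alpha)T$, and we reject. This solves gap 3-SAT in polynomial time.
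\end{proof}

\section*{Appendix}
\subsection*{Proof of Lemma~\ref{lem:gadget}}

We adapt the construction of \cite{KU}. For a variable $x$ with $c(x)$ occurrences, create a cycle $x_1,\dots,x_{6c(x)}$ of $+$ edges. Create one vertex for each clause. Suppose that the $i$-th occurrence of $x$ is in the clause $y$. If it is positive, join $y$ by $+$ edges to $x_{6i-5}$ and $x_{6i-4}$. If it is negative, join $y$ to $x_{6i-4}$ and $x_{6i-3}$. All other edges are $-$.

Let $\Lambda$ be the number of cycle vertices, so $6M\le\Lambda\le6bM$. There are $4\Lambda/3$ edges labelled $+$. Set
\[
T=\tfrac43\Lambda-\tfrac12\Lambda-2M,
\]
which lies between $3M$ and $5bM$.

\emph{Part (ii).} If $x$ is true, pair its cycle as $\{x_{2j-1},x_{2j}\}$. If $x$ is false, pair it as $\{x_{2j},x_{2j+1}\}$, with indices taken cyclically. Add each clause vertex to the pair of its first true literal. The clusters are cliques and contain $\Lambda/2+2M$ edges, so there are $T$ mistakes. Two clause vertices are never together. Whether two cycle vertices are together depends on at most one variable. Whether a clause vertex is with a given cycle vertex depends only on the variables of that clause.

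\emph{Part (i).} Each cycle vertex is adjacent to at most one clause vertex. The neighbours of a clause vertex on any one cycle are consecutive, and all cycles have length at least six. It follows that non-adjacent vertices have at most one common neighbour. If non-adjacent $u,v$ lie in a cluster $C$, we therefore have
\[
w(u,C\setminus\{u\})+w(v,C\setminus\{v\})\le-2+2=0,
\]
so one of them can be made a singleton without loss. Repeating this, we obtain an optimal clustering whose clusters are cliques. Each cluster is a singleton, an edge, or a triangle formed by a clause vertex and the pair of one of its literals.

Distribute the number of edges in each cluster among its vertices. An edge gives $1/2$ to each end. A triangle gives $1/2$ to each cycle vertex and $2$ to its clause vertex. Let $n_1$ count the cycle vertices that are singletons, and let $n_2$ count the clause vertices that are not in triangles. The total distributed is at most $(\Lambda-n_1)/2+2M-3n_2/2$, so
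\[
\Copt\ge T+\tfrac12n_1+\tfrac32n_2 .
\]

Call a variable \emph{good} if each vertex of its cycle is clustered with a neighbour on that cycle. The cycle of any other variable contains a singleton or a vertex paired with a clause vertex. So at most $n_1+n_2$ variables are not good. The cycle of a good variable carries one of its two perfect matchings, which defines a truth value as in part (ii). Assign the remaining variables arbitrarily.

A clause is satisfied if its vertex lies in a triangle on the cycle of a good variable. Hence
\[
\ell\le n_2+b(n_1+n_2)\le2b\bigl(\tfrac12n_1+\tfrac32n_2\bigr)\le2b\,(\Copt-T).\qquad\square
\]

\end{document}
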